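\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\hG}{\widehat G}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Self-regularization and structural adaptation of the Gaussian NPMLE via Stein's identity}
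\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Han, Shen and Wu proved that the nonparametric maximum likelihood estimator (NPMLE) of a $d$-dimensional Gaussian mixture with means in a hypercube has $O((\frac{\log n}{\log\log n})^d)$ atoms with high probability, and $O_\Prob(1)$ atoms when the true mixture is finite. We give a short, self-contained proof of both theorems. It applies to every compact parameter set, and it gives the first bound with leading constant $1/d!$ and a polynomially small failure probability.

We view the maximized log-likelihood as a function of the data. If the NPMLE has many atoms, then moving mass among them forces this function to have large curvature along one of a few explicit vector fields. A Gaussian integration by parts shows that the expected curvature along each of these fields is small. No critical points are counted, and no earlier result on the NPMLE is assumed.
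\end{abstract}

\section{Introduction}

The nonparametric maximum likelihood estimator (NPMLE) \cite{KW56} fits a mixture model by maximizing the likelihood over all mixing distributions on a parameter set. Nothing in this definition limits the number of components, and convex geometry only guarantees a solution with at most $n$ atoms for $n$ observations \cite{Lin83}. The typical solution is much sparser. For univariate Gaussian mixtures with a subgaussian mixing distribution, Polyanskiy and Wu \cite{PW20} showed that it has $O(\log n)$ atoms, a property they called \emph{self-regularization}.

In higher dimensions, Han, Shen and Wu \cite{HSW26} recently proved two theorems on the Gaussian NPMLE over a hypercube:
\begin{enumerate}
\item \emph{Self-regularization.} For an arbitrary true mixing distribution on the cube, the NPMLE has $O_\Prob((\log n/\log\log n)^d)$ atoms. This order is optimal.
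\item \emph{Structural adaptation.} For a finitely supported one, the NPMLE has $O_\Prob(1)$ atoms.
\end{enumerate}
Their proof counts the complex critical points of the KKT function, that is, of the directional derivative of the log-likelihood. The main difficulty is to bound its gradient from below uniformly on a complex sphere.

In this paper we derive both theorems from a different principle: an NPMLE with many atoms is sensitive to the data, and its average sensitivity is controlled by Stein's identity.

\subsection{Model and main theorems}

Fix $d\ge1$, $M\ge1$ and a nonempty compact set $K\subset[-M,M]^d$. Let $\cP(K)$ be the set of probability measures on $K$, and let $\cP_s(K)$ consist of those supported on at most $s$ points. With $\varphi$ the $N(0,I_d)$ density, put $p_G(x)=\int\varphi(x-\theta)\dd G(\theta)$. For some $G_\star\in\cP(K)$ we observe
\[
X_i=\Theta_i+Z_i,\qquad \Theta_i\sim G_\star,\quad Z_i\sim N(0,I_d),\qquad i=1,\dots,n,
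\]
where all the $\Theta_i$ and $Z_i$ are independent. An NPMLE is any
\[
\hG\in\operatorname*{arg\,max}_{G\in\cP(K)}\sum_{i=1}^n\log p_G(X_i).
\]
One exists by weak compactness. Our bounds cover all maximizers at once: the event $\{|\supp(\hG)|>N\}$ means that \emph{some} NPMLE has more than $N$ support points. Write $L_n=\log n/\log\log n$.

\begin{theorem}[Self-regularization]\label{thm:general}
For every fixed $a>1$, as $n\to\infty$,
\[
\sup_{G_\star\in\cP(K)}\Prob_{G_\star}\Big(|\supp(\hG)|>\frac{(aL_n)^d}{d!}\Big)\le n^{-\min\{a-1,1\}/4+o(1)}.
\]
In particular, for every $B\ge2$ and all sufficiently large $n$,
\begin{equation}\label{eq:HSW}
\sup_{G_\star\in\cP(K)}\Prob_{G_\star}\big(|\supp(\hG)|>B^{2d}L_n^d\big)\le n^{-1/5}.
\end{equation}
\end{theorem}

\begin{theorem}[Structural adaptation]\label{thm:finite}
For every $s\ge1$ there is a constant $C_s$, depending only on $d,M,s$, such that for all integers $m,n\ge1$,
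\[
\sup_{G_\star\in\cP_s(K)}\Prob_{G_\star}\big(|\supp(\hG)|>m^d\big)\le C_s^m\big(m^{-m/4}+n^{-1/4}\big).
\]
In particular, $|\supp(\hG)|=O_\Prob(1)$ as $n\to\infty$, uniformly over $G_\star\in\cP_s(K)$.
\end{theorem}

When $K$ is a hypercube, these statements contain Theorems 1.1 and 1.2 of \cite{HSW26}. The first of those is \eqref{eq:HSW} for $B\ge B_0$, with right side $Ce^{-cB\sqrt{L_n}}+n^{-c}$. The second is the $O_\Prob(1)$ bound for a fixed finitely supported $G_\star$.

\subsection{Prior and related work}

To our knowledge, the only previous proof of the two theorems is that of \cite{HSW26}. It combines a multivariate Jensen-type bound (based on the theorems of Rouch\'e and B\'ezout), a contour shift, small-ball estimates, coverings of a complex sphere and of the mixture class, and a separate treatment of the faces of the cube. It also imports the density estimation rates of \cite{SG20} and \cite{ZV26}. None of these is used here. We do keep one idea from \cite[Section 5.1]{HSW26}: the high-order Hermite coefficients of the estimation error are negligible, in absolute terms for general $G_\star$ and relative to the error itself for finite $G_\star$.

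The closest precedents for our method are the papers of Jiang \cite{Jia26} and Wang \cite{Wan26}. Jiang attaches independent Gamma weights to the terms of the log-likelihood. He shows that moving mass among the atoms forces curvature of the optimal value as a function of the weights, and deduces that the reweighted estimator is sparse. Lemma~\ref{lem:curvature} is the analogue of his support--sensitivity inequality for perturbations of the data. Wang proves almost sure uniqueness of the NPMLE using the convexity of the optimal value in the data, its first derivative, and multiplication of a signed measure on the atoms by coordinate functions. We use all three devices. Stein's identity \cite{Ste81} was applied to the effective dimension of shape-constrained fits by Meyer and Woodroofe \cite{MW00}. What is new here is the reduction to a single high-order moment (Lemma~\ref{lem:direction}) and a perturbation of the data that detects this moment (Lemma~\ref{lem:field}). Together they make a curvature argument work for the ordinary NPMLE.

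Two auxiliary results are variants of known ones, and we prove them in the form we need. The error bound in Lemma~\ref{lem:rate} combines a likelihood inequality with a Hermite expansion, in the spirit of \cite{Gas02,ZV26}. Lemma~\ref{lem:comparison} is a version of the moment comparison inequality of \cite{ZV26}; see also \cite{WY20}.

\paragraph{Notations}
We write $\E_ng=\frac1n\sum_ig(\Theta_i,X_i)$, and $\E_\star g$ for the integral of $g$ against the law of $(\Theta_1,X_1)$. The norm $\norm{\cdot}$ is Euclidean, and $\alpha,\beta,\gamma\in\mathbb Z_+^d$ are multi-indices. Derivatives of a function of $(\theta,x)$ are taken in $x$. For a finite signed measure $\nu$ on $K$, set
\[
\nu_\beta=\int\theta^\beta\dd\nu(\theta),\qquad
r_\nu(x)=\int e^{\theta\cdot x-\norm\theta^2/2}\dd\nu(\theta),\qquad
f_\nu=\frac{r_\nu}{r_{G_\star}}.
\]
Thus $f_G=p_G/p_{G_\star}$ for $G\in\cP(K)$. The letter $C$ denotes constants that depend only on $d$ and $M$.

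\paragraph{Organization of the paper}
Section~\ref{sec:profile} introduces the profile likelihood. Section~\ref{sec:outline} states the proposition behind both theorems, and Section~\ref{sec:discussion} discusses the scope of the method. The proposition is proved in Sections~\ref{sec:error} and~\ref{sec:curvature}, and the theorems in Section~\ref{sec:proofs}. Appendix~\ref{app:aux} contains two short auxiliary proofs.

\section{Profile likelihood and optimality condition}\label{sec:profile}

For a data set $\bx=(x_1,\dots,x_n)\in\R^{nd}$, define
\[
\Lambda_G(\bx)=\sum_{i=1}^n\log f_G(x_i),\qquad \Lambda(\bx)=\max_{G\in\cP(K)}\Lambda_G(\bx).
\]
We call $\Lambda$ the \emph{profile likelihood}. The measures attaining the maximum are the NPMLEs for $\bx$.

The gradient and Hessian of $\log r_G$ at any point are the mean and covariance of a distribution on $K$, namely the posterior. Hence
\begin{equation}\label{eq:Psi}
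\Psi(\bx):=\Lambda(\bx)+\sum_i\log r_{G_\star}(x_i)=\max_{G\in\cP(K)}\sum_i\log r_G(x_i)
\end{equation}
is convex and Lipschitz. Alexandrov's theorem \cite[Section 6.4]{EG15} states that a finite convex function on Euclidean space has a second-order Taylor expansion at almost every point. The same is therefore true of $\Lambda$. We call such points \emph{regular}, and define $\nabla\Lambda$ and $\nabla^2\Lambda$ there by the expansion.

Given a polynomial vector field $V=(V_1,\dots,V_n)$ on $\R^{nd}$, write
\[
DF=V\cdot\nabla F,\qquad D^2F=V^\top(\nabla^2F)V+(DV)\cdot\nabla F,
\]
so that $D^2F=D(DF)$ for smooth $F$. Say that a signed measure $\nu$ is \emph{admissible for $G$} if it has a bounded density with respect to $G$. Every admissible measure gives a lower bound on the curvature $D^2\Lambda$.

\begin{lemma}\label{lem:curvature}
Let $\bx$ be regular and let $G$ be an NPMLE for $\bx$. Then $D\Lambda=D\Lambda_G$ and $D^2\Lambda\ge D^2\Lambda_G$ at $\bx$. Moreover, if $\nu$ is admissible for $G$ and $f=r_\nu/r_G$, then at $\bx$,
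\begin{equation}\label{eq:curvature}
\Big(\sum_iV_i\cdot\nabla f(x_i)\Big)^2\le\big(D^2\Lambda-D^2\Lambda_G\big)\sum_if(x_i)^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $V=V(\bx)$. The function $\Lambda-\Lambda_G$ is nonnegative and vanishes at $\bx$. So its gradient vanishes there, and
$A:=D^2\Lambda-D^2\Lambda_G=V^\top\nabla^2(\Lambda-\Lambda_G)V\ge0$.

Let $g=f-\nu(K)$ and fix $\lambda\in\R$. For small $|t|$, the measure $G_t=G+\lambda t(\nu-\nu(K)G)$ lies in $\cP(K)$, and $r_{G_t}/r_G=1+\lambda tg$. Since $\Lambda\ge\Lambda_{G_t}$,
\begin{align*}
\tfrac12At^2+o(t^2)&=(\Lambda-\Lambda_G)(\bx+tV)\ge\sum_i\log\big(1+\lambda t\,g(x_i+tV_i)\big)\\
&=\lambda t\sum_ig(x_i)+t^2\Big(\lambda\sum_iV_i\cdot\nabla f(x_i)-\frac{\lambda^2}2\sum_ig(x_i)^2\Big)+o(t^2).
\end{align*}
Both signs of $t$ are allowed, so $\sum_ig(x_i)=0$, and hence $\sum_ig(x_i)^2\le\sum_if(x_i)^2$. Comparing the terms of order $t^2$ gives
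$A-2\lambda\sum_iV_i\cdot\nabla f(x_i)+\lambda^2\sum_if(x_i)^2\ge0$. This holds for every $\lambda$, which proves \eqref{eq:curvature}.
\end{proof}

The upper bound on the curvature is Stein's identity. It becomes an inequality because the convex function $\Psi$ may have kinks; the routine proof is in Appendix~\ref{app:stein}.

\begin{lemma}\label{lem:stein}
Let $\bX\sim N(\boldsymbol\theta,I_{nd})$ and $S(\bx)=(\bx-\boldsymbol\theta)\cdot V(\bx)-\dv V(\bx)$. Then $D^2\Lambda(\bX)$ is integrable, and
\[
\E\big[D^2\Lambda(\bX)\big]\le\E\big[S(\bX)\,D\Lambda(\bX)\big].
\]
\end{lemma}

\subsection{Heuristics from the Gaussian sequence model}

The following analogy motivates the proof and is not used in it. Let $\widehat\mu$ be the projection of $y\sim N(\mu,I)$ onto a closed convex set containing $\mu$. If $\widehat\mu$ can be moved within the set in both directions along a unit vector $e$, then $\partial\widehat\mu_\alpha/\partial y_\alpha\ge e_\alpha^2$. On the other hand, by Stein's identity,
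\[
\E\,\frac{\partial\widehat\mu_\alpha}{\partial y_\alpha}=\E\big[(y_\alpha-\mu_\alpha)(\widehat\mu_\alpha-\mu_\alpha)\big].
\]
So if the set is very thin in coordinate $\alpha$, such a direction with $e_\alpha$ not small is unlikely to exist.

For Gaussian mixtures, the coordinates are the scaled moments $\sqrt n\,G_\alpha/\sqrt{\alpha!}$. In a coordinate of degree $m$, the model has width $\sqrt n\,e^{O(m)}m^{-m/2}$. As we show next, about $m^d/d!$ atoms always provide a direction with $e_\alpha\ge e^{-O(m)}$ in some coordinate of degree $m$. The two facts conflict once $m$ exceeds $(1+o(1))L_n$.

\section{Proof outline}\label{sec:outline}

Fix an integer $m\ge4M^2$ and put $\rho=\sqrt m\ge2M$. We measure signed measures on $K$ by the norm
\begin{equation}\label{eq:norm}
\norm\nu_\rho=\max_\beta\frac{|\nu_\beta|}{\rho^{|\beta|}}.
\end{equation}
The maximum is attained because $\rho>M$. It is positive for $\nu\ne0$ by the Weierstrass theorem. Also $\norm{G-G_\star}_\rho\le1$ for all $G\in\cP(K)$. Let $N_m=\binom{m+d-1}{d}$ be the number of monomials of degree less than $m$.

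The number of atoms enters the proof only through the following piece of linear algebra. It does not matter how light the atoms are, how close together they are, or whether they lie on the boundary of $K$.

\begin{lemma}\label{lem:direction}
If $G\in\cP(K)$ and $|\supp(G)|>N_m$, then there are a multi-index $\alpha$ with $|\alpha|=m$ and a measure $\nu$ admissible for $G$ such that
\begin{equation}\label{eq:direction}
\norm\nu_\rho=1\qquad\text{and}\qquad\nu_\alpha=\rho^m.
\end{equation}
\end{lemma}

\begin{proof}
Restrict $G$ to each of $N_m+1$ disjoint balls of positive mass. These restrictions are linearly independent, so some linear combination $\mu\neq0$ of them has $\mu_\beta=0$ for all $|\beta|<m$. Let $\gamma$ attain the maximum in $\norm\mu_\rho$. Then $\mu_\gamma\ne0$, so $|\gamma|\ge m$. Choose $\alpha\le\gamma$ with $|\alpha|=m$, and set $\mathrm d\nu=(\rho^m/\mu_\gamma)\,\theta^{\gamma-\alpha}\dd\mu$. Then $\nu_\alpha=\rho^m$, and for every $\beta$ the choice of $\gamma$ gives $|\nu_\beta|=\rho^m|\mu_{\gamma-\alpha+\beta}/\mu_\gamma|\le\rho^{|\beta|}$.
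\end{proof}

Both theorems follow from the next proposition. Its hypothesis says that, near $G_\star$, the model is thin in all coordinates of degree at least $m$.

\begin{proposition}\label{prop:main}
Let $n\ge1$, $m\ge4M^2$, $G_\star\in\cP(K)$ and $\eps\ge\max\{n^{-1/2},\rho^{-m}\}$. Suppose that every difference $\Delta=G-G_\star$ with $G\in\cP(K)$ satisfies
\begin{equation}\label{eq:thin}
\max_{|\beta|\ge m}\frac{|\Delta_\beta|}{\rho^{|\beta|}}\le\eps\big(\norm\Delta_\rho+n^{-1/2}\big).
\end{equation}
Then $\Prob_{G_\star}\big(|\supp(\hG)|>N_m\big)\le e^{Cm}\sqrt\eps$.
\end{proposition}

The proof has three steps, which we describe up to factors $e^{O(m)}$.
\begin{enumerate}[label=(\roman*)]
\item \emph{Estimation error.} The first-order optimality condition gives $\norm{\hG-G_\star}_\rho\lesssim n^{-1/2}$.
\item \emph{Upper bound for the curvature.} For each $|\alpha|=m$ we construct a vector field $v$ such that $\E_n[v\cdot\nabla f_\nu]\approx\nu_\alpha/\rho^m$ for all $\nu$, and we move every observation along $v$. By \eqref{eq:thin}, this hardly changes the fitted likelihood to first order. Lemma~\ref{lem:stein} then gives $\E[D^2\Lambda]\lesssim n\eps$.
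\item \emph{Lower bound for the curvature.} If $\hG$ has an admissible measure satisfying \eqref{eq:direction}, then Lemma~\ref{lem:curvature} gives $D^2\Lambda\gtrsim n$.
\end{enumerate}

\section{Discussion}\label{sec:discussion}

The proof can be short because crude estimates suffice. It loses factors $e^{O(m)}$ freely, and recovers them from the single gain $\rho^{-m}=m^{-m/2}$. For the same reason it needs a bounded parameter set. For the unconstrained NPMLE one would take $M$ of order $\sqrt{\log n}$, and the losses would become powers of $n$. We do not treat that case.

Our argument bounds the support only. The argument of \cite{HSW26} also bounds the number of all critical points of the KKT function in a complex ball, which is additional information. We do not claim that the constant $1/d!$ or the exponent $1/4$ in Theorem~\ref{thm:general} is optimal.

\section{Upper bound for the estimation error}\label{sec:error}

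Two symbols keep track of the factors $e^{O(m)}$. Like $C$, they may change from one occurrence to the next.
\begin{itemize}
\item $\cE$ denotes a function of the form $\cE(x)=\exp(Cm+C\sqrt m\,\norm x)$.
\item $W$ denotes a nonnegative random variable with $\norm W_{L_p}\le e^{C_pm}$ for every $1\le p<\infty$, where $C_p$ depends only on $d,M,p$. The variable $W$ never depends on $G$, on $\nu$, or on the choice of $\hG$.
\end{itemize}
Both classes are closed under sums and products, the second by H\"older's inequality. Since $\norm{X_i}\le C+\norm{Z_i}$ has Gaussian tails, $\cE(X_1)$ and $\E_n\cE$ are of type $W$.

We also use the Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{CT97}, in the form
\begin{equation}\label{eq:MZ}
\norm{\sqrt n(\E_n-\E_\star)g}_{L_p}\le C_p\norm{g(\Theta_1,X_1)}_{L_p},\qquad 2\le p<\infty.
\end{equation}

\subsection{Hermite expansion}

Define the Hermite polynomials by $e^{t\cdot x-\norm t^2/2}=\sum_\beta t^\beta H_\beta(x)/\beta!$. They satisfy the standard identities
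\begin{equation}\label{eq:hermite}
H_\alpha(\theta+z)=\sum_{\beta\le\alpha}\binom\alpha\beta\theta^{\alpha-\beta}H_\beta(z),\qquad
z\cdot\nabla H_\beta(z)-\dv\nabla H_\beta(z)=|\beta|H_\beta(z),
\end{equation}
and $\E H_\beta(\theta+Z_1)=\theta^\beta$. The last identity gives
\begin{equation}\label{eq:moment}
\E_\star[H_\beta f_\nu]=\nu_\beta.
\end{equation}

Let $|\gamma|\le2$. The generating function of $\partial^\gamma H_\beta(x)/\beta!$ is $t^\gamma e^{t\cdot x-\norm t^2/2}$. Its coefficients are dominated in absolute value by those of $t^\gamma\exp(\sum_jt_j|x_j|+\norm t^2/2)$. Evaluating the latter at $t=(2\rho,\dots,2\rho)$ gives the first of the bounds
\begin{equation}\label{eq:H-bound}
\frac{\rho^{|\beta|}}{\beta!}|\partial^\gamma H_\beta|\le2^{-|\beta|}\cE\quad\text{for all }\beta,\qquad\quad
|\partial^\gamma H_\beta|\le\rho^{|\beta|}\cE\quad\text{for }|\beta|\le m.
\end{equation}
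The second follows from the first, because $\beta!\le m^{|\beta|}=\rho^{2|\beta|}$ when $|\beta|\le m$.

\begin{lemma}\label{lem:uniform}
Let $|\gamma|\le2$, and let $g(\theta,x)$ be a fixed measurable function with $|g|\le\cE$ on $K\times\R^d$. Then, simultaneously for all finite signed measures $\nu$ on $K$,
\[
|\partial^\gamma f_\nu|\le\norm\nu_\rho\,\cE\qquad\text{and}\qquad
\big|(\E_n-\E_\star)[g\,\partial^\gamma f_\nu]\big|\le\frac{W\norm\nu_\rho}{\sqrt n}.
\]
\end{lemma}

\begin{proof}
Since $K$ is bounded, uniformly over $G\in\cP(K)$ and $|\gamma|\le 2$ we have
\begin{equation}\label{eq:r-bound}
|\partial^\gamma r_G|+|\partial^\gamma(1/r_G)|\le e^{C(1+\norm x)}\le\cE.
\end{equation}
Integrating the generating function against $\nu$ gives
\[
f_\nu=\sum_\beta\frac{\nu_\beta}{\rho^{|\beta|}}\,b_\beta,\qquad b_\beta:=\frac{\rho^{|\beta|}H_\beta}{\beta!\,r_{G_\star}}.
\]
By \eqref{eq:H-bound} and \eqref{eq:r-bound}, $|\partial^\gamma b_\beta|\le2^{-|\beta|}\cE$. As $\sum_\beta2^{-|\beta|}=2^d$, the series can be differentiated and integrated term by term, and the first claim follows. The second holds with $W=\sum_\beta|\sqrt n(\E_n-\E_\star)[g\,\partial^\gamma b_\beta]|$, which has the required moments by \eqref{eq:MZ} and the triangle inequality.
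\end{proof}

\subsection{Error of the NPMLE}

For an NPMLE $\hG$, we write from now on
\[
\Delta=\hG-G_\star,\qquad\delta=\norm\Delta_\rho\le1,\qquad u=f_\Delta=f_{\hG}-1,\qquad w=\frac u{f_{\hG}}=1-\frac1{f_{\hG}}.
\]
Lemma~\ref{lem:uniform} and \eqref{eq:r-bound} give
\begin{equation}\label{eq:uw}
|\partial^\gamma u|+|\partial^\gamma w|\le\delta\,\cE,\qquad|\gamma|\le2.
\end{equation}

\begin{lemma}\label{lem:rate}
If \eqref{eq:thin} holds with $\eps\le1/2$, then every NPMLE satisfies $\delta\le W/\sqrt n$.
\end{lemma}

\begin{proof}
The derivative of the log-likelihood of $(1-t)\hG+tG_\star$ at $t=0$ equals $-n\E_nw$, so $\E_nw\ge0$. Since $u^2/f_{\hG}=u-w$ and $\E_\star u=0$, Lemma~\ref{lem:uniform} gives
\[
\E_n[u^2/f_{\hG}]\le\E_nu\le W\delta/\sqrt n.
\]
Let $|\beta|<m$ and $\psi=H_\beta/\rho^{|\beta|}$, so that $|\psi|\le\cE$. By \eqref{eq:moment}, Lemma~\ref{lem:uniform} and Cauchy--Schwarz,
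\[
\frac{|\Delta_\beta|}{\rho^{|\beta|}}=|\E_\star[\psi u]|
\le\Big(\E_n[\psi^2f_{\hG}]\;\E_n[u^2/f_{\hG}]\Big)^{1/2}+\frac{W\delta}{\sqrt n}
\le\Big(\frac{W\delta}{\sqrt n}\Big)^{1/2}+\frac W{\sqrt n}
\le\frac\delta4+\frac W{\sqrt n}.
\]
Summing the variables $W$ over these $N_m\le m^d$ indices gives a single $W$ that works for all of them. The indices $|\beta|\ge m$ are covered by \eqref{eq:thin}. Taking the maximum over all $\beta$, we obtain $\delta\le\delta/2+W/\sqrt n$.
\end{proof}

\section{Curvature of the profile likelihood}\label{sec:curvature}

\subsection{A vector field that detects one moment}

Fix $\alpha$ with $|\alpha|=m$. For $\theta\in K$ and $x\in\R^d$, define
\[
v(\theta,x)=\rho^{-m}\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\theta^{\alpha-\beta}\,\frac{\nabla H_\beta(x-\theta)}{|\beta|},\qquad
h(\theta,x)=\rho^{-m}\big(H_\alpha(x)-\theta^\alpha\big).
\]
The field $v$ is chosen so that, by \eqref{eq:hermite},
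\begin{equation}\label{eq:div}
(x-\theta)\cdot v-\dv v=h.
\end{equation}
By \eqref{eq:H-bound} and $\sum_{\beta\le\alpha}\binom\alpha\beta M^{|\alpha-\beta|}=(1+M)^m$, the functions $h$, $v$ and the first derivatives of $v$ are all bounded by $\cE$.

\begin{lemma}\label{lem:field}
Let $\eps\ge\max\{n^{-1/2},\rho^{-m}\}$. Simultaneously for all finite signed measures $\nu$ on $K$,
\[
\Big|\E_n[v\cdot\nabla f_\nu]-\frac{\nu_\alpha}{\rho^m}\Big|\le W\eps\norm\nu_\rho.
\]
\end{lemma}

\begin{proof}
Gaussian integration by parts given $\Theta_1$, together with \eqref{eq:div} and \eqref{eq:moment}, yields
\[
\E_\star[v\cdot\nabla f_\nu]=\E_\star[hf_\nu]=\rho^{-m}\nu_\alpha-\rho^{-m}\E_\star[\theta^\alpha f_\nu].
\]
By Lemma~\ref{lem:uniform}, $|\E_\star[\theta^\alpha f_\nu]|\le e^{Cm}\norm\nu_\rho$. By the same lemma, replacing $\E_\star$ with $\E_n$ on the left costs at most $W\norm\nu_\rho/\sqrt n$.
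\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

We may assume $\eps\le1/2$, since the claim is otherwise trivial. Then Lemma~\ref{lem:rate} gives
\begin{equation}\label{eq:delta}
\delta\le W/\sqrt n\le W\eps.
\end{equation}
For $|\alpha|=m$, let $A_\alpha$ be the event that some NPMLE has an admissible measure satisfying \eqref{eq:direction}. There are at most $(m+1)^d$ such indices. By Lemma~\ref{lem:direction}, it therefore suffices to prove $\Prob(A_\alpha)\le e^{Cm}\sqrt\eps$ for each of them.

Given $\Theta_1,\dots,\Theta_n$, let $D$ be differentiation along the polynomial field $V_i(\bx)=v(\Theta_i,x_i)$. All derivatives below are evaluated at $\bX=(X_1,\dots,X_n)$, which is almost surely regular. In derivatives of $\Lambda_{\hG}$, the measure $\hG$ is held fixed.

\medskip\noindent\emph{Upper bound for the curvature.}
We have $\nabla\log f_{\hG}=(1-w)\nabla u$. Apply Lemma~\ref{lem:field} to $u=f_\Delta$, and use \eqref{eq:uw}, \eqref{eq:thin} and \eqref{eq:delta}. This gives
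\begin{align}
\frac1n|D\Lambda_{\hG}|&=\big|\E_n[v\cdot\nabla u]-\E_n[w\,v\cdot\nabla u]\big|
\le\frac{|\Delta_\alpha|}{\rho^m}+W\eps\delta+W\delta^2\le\frac{W\eps}{\sqrt n},\label{eq:first}\\
\frac1n|D^2\Lambda_{\hG}|&=\big|\E_n\big[v\cdot\nabla\big((1-w)\,v\cdot\nabla u\big)\big]\big|\le W\delta\le W_0\eps,\label{eq:second}
\end{align}
where $W_0$ is a variable of type $W$ that we now fix. Put
\[
Q=\frac1nD^2\Lambda+W_0\eps.
\]
By \eqref{eq:second} and Lemma~\ref{lem:curvature}, for every NPMLE we have $Q\ge\frac1n(D^2\Lambda-D^2\Lambda_{\hG})\ge0$ and $D\Lambda=D\Lambda_{\hG}$.

Now apply Lemma~\ref{lem:stein} conditionally on $\Theta_1,\dots,\Theta_n$. By \eqref{eq:div}, $S(\bX)=n\E_nh$. Since $\E_\star h=0$, \eqref{eq:MZ} gives $|S(\bX)|\le W\sqrt n$. Together with \eqref{eq:first}, this shows
\begin{equation}\label{eq:EQ}
\E Q\le\frac1n\E|S\,D\Lambda|+\eps\,\E W_0\le e^{Cm}\eps.
\end{equation}

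\noindent\emph{Lower bound for the curvature.}
On $A_\alpha$, take an NPMLE $\hG$ and an admissible $\nu$ satisfying \eqref{eq:direction}. Let $f=r_\nu/r_{\hG}=(1-w)f_\nu$. By Lemma~\ref{lem:uniform} and \eqref{eq:uw}, $|f|\le\cE$ and $\norm{\nabla(wf_\nu)}\le\delta\cE$. So Lemma~\ref{lem:field} and \eqref{eq:delta} give
\[
\E_n[v\cdot\nabla f]=\E_n[v\cdot\nabla f_\nu]-\E_n[v\cdot\nabla(wf_\nu)]\ge1-W\eps.
\]
By \eqref{eq:curvature}, the left side is at most $(Q\,\E_nf^2)^{1/2}\le W\sqrt Q$. Hence, almost surely,
\[
\mathbf 1_{A_\alpha}\le W\eps+W\sqrt Q.
\]
The right side involves neither $\hG$ nor $\nu$, so no measurable selection is needed. Taking expectations and using Cauchy--Schwarz and \eqref{eq:EQ}, we get $\Prob(A_\alpha)\le e^{Cm}\sqrt\eps$.\qed

\section{Proof of the main theorems}\label{sec:proofs}

It remains to verify the deterministic condition \eqref{eq:thin}. In this section $\Delta=G-G_\star$ for an arbitrary $G\in\cP(K)$.

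\subsection{Proof of Theorem~\ref{thm:general}}

Since $|\Delta_\beta|\le2M^{|\beta|}$, the hypotheses of Proposition~\ref{prop:main} hold for every $G_\star\in\cP(K)$ and $m\ge4M^2$ with
\[
\eps=n^{-1/2}+2\sqrt n\,(M/\rho)^m.
\]
Take $m=\lfloor aL_n\rfloor-d$, so that $N_m\le(aL_n)^d/d!$. Then $e^{Cm}=n^{o(1)}$ and $\rho^m=m^{m/2}=n^{a/2+o(1)}$. Therefore $e^{Cm}\sqrt\eps=n^{-\min\{a-1,1\}/4+o(1)}$, as claimed. The choice $a=2$ gives \eqref{eq:HSW}.\qed

\subsection{Proof of Theorem~\ref{thm:finite}}

For a finite mixture, the high moments of $\Delta$ are controlled by the low ones. The following lemma is proved in Appendix~\ref{app:comparison}. The norm $\norm\cdot_\sigma$ is defined as in \eqref{eq:norm}.

\begin{lemma}\label{lem:comparison}
Let $G_\star\in\cP_s(K)$ and $\sigma=(4s+2)M$. Then the maximum in $\norm\Delta_\sigma$ is attained at an index of degree at most $2sd$.
\end{lemma}

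By enlarging $C_s$ we may assume $m\ge\sigma^2$, that is, $\rho\ge\sigma$. For $|\beta|\ge m$, the lemma gives
\[
\frac{|\Delta_\beta|}{\rho^{|\beta|}}\le(\sigma/\rho)^m\norm\Delta_\sigma\le(\sigma/\rho)^{m-2sd}\norm\Delta_\rho.
\]
So Proposition~\ref{prop:main} applies with
\[
\eps=n^{-1/2}+(\sigma/\rho)^{m-2sd}\le n^{-1/2}+\sigma^mm^{sd}\,m^{-m/2}.
\]
Since $N_m\le m^d$, this proves the stated bound. Letting first $n\to\infty$ and then $m\to\infty$ shows that $|\supp(\hG)|=O_\Prob(1)$.\qed

\appendix
\section{Proof of auxiliary results}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:stein}}\label{app:stein}

Let $F$ be smooth with bounded first and second derivatives. Gaussian integration by parts applied to $DF$ gives $\E[D^2F]=\E[S\,DF]$, that is,
\begin{equation}\label{eq:ibp}
\E\big[V^\top(\nabla^2F)V\big]=\E\big[(SV-DV)\cdot\nabla F\big].
\end{equation}
This applies to $F=\sum_i\log r_{G_\star}(x_i)$. By \eqref{eq:Psi}, it remains to prove \eqref{eq:ibp} for $F=\Psi$ with ``$\le$'' in place of equality.

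Let $\Psi_t$ be the convolution of $\Psi$ with a smooth compactly supported probability density, rescaled to width $t$. Then $\Psi_t$ is convex, its gradient is bounded uniformly in $t$, and its Hessian is bounded for each $t$. So \eqref{eq:ibp} holds for $\Psi_t$.

Near a regular point $\bx$, the function $\Psi$ is a quadratic polynomial plus a remainder that is $o(\norm{\cdot-\bx}^2)$. Placing the derivatives on the mollifier shows that the remainder contributes $o(t)$ to $\nabla\Psi_t(\bx)$ and $o(1)$ to $\nabla^2\Psi_t(\bx)$. Thus $\nabla\Psi_t\to\nabla\Psi$ and $\nabla^2\Psi_t\to\nabla^2\Psi$ almost everywhere as $t\to0$. Apply dominated convergence to the right side of \eqref{eq:ibp}, and Fatou's lemma to the nonnegative integrand on the left. This gives both the inequality and the integrability.\qed

\subsection{Proof of Lemma~\ref{lem:comparison}}\label{app:comparison}

Assume $\Delta\ne0$, and let $\alpha$ attain the maximum in $\norm\Delta_\sigma$. It suffices to show that $\alpha_j\le2s$ for each $j$. Suppose instead that $\theta^\alpha=\theta^\beta\theta_j^{2s}$ for some $j$ and some $\beta\ne0$.

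List the $j$th coordinates of the atoms of $G_\star$ as $a_1,\dots,a_s$, with repetitions if necessary, and set
\[
q(\theta)=\prod_{l=1}^s(\theta_j-a_l)^2=\sum_{k=0}^{2s}c_k\theta_j^k.
\]
Then $c_{2s}=1$ and $\sum_k|c_k|\sigma^k\le\kappa\sigma^{2s}$, where $\kappa=(1+M/\sigma)^{2s}$. By the choice of $\alpha$, we have $|\Delta_\gamma|\le\sigma^{|\gamma|-|\alpha|}|\Delta_\alpha|$ for all $\gamma$. Separating the leading term of $q$ therefore gives
\[
\Big|\int\theta^\beta q\dd\Delta\Big|\ge(2-\kappa)|\Delta_\alpha|.
\]
On the other hand, $q\dd\Delta=q\dd G$ is a nonnegative measure, so
\[
\Big|\int\theta^\beta q\dd\Delta\Big|\le M^{|\beta|}\int q\dd\Delta\le(M/\sigma)^{|\beta|}\kappa\,|\Delta_\alpha|\le(M/\sigma)\,\kappa\,|\Delta_\alpha|.
\]
Hence $2\le(1+M/\sigma)^{2s+1}\le e^{1/2}$, a contradiction.\qed

\begin{thebibliography}{HSW26}

\bibitem[CT97]{CT97}
Y.~S. Chow and H.~Teicher.
\emph{Probability Theory: Independence, Interchangeability, Martingales}. Springer, third edition, 1997.

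\bibitem[EG15]{EG15}
L.~C. Evans and R.~F. Gariepy.
\emph{Measure Theory and Fine Properties of Functions}. CRC Press, revised edition, 2015.

\bibitem[Gas02]{Gas02}
E.~Gassiat.
Likelihood ratio inequalities with applications to various mixtures.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 38:897--906, 2002.

\bibitem[HSW26]{HSW26}
Y.~Han, Y.~Shen, and Y.~Wu.
Self-regularization and structural adaptation of NPMLE for Gaussian mixture models in all dimensions.
arXiv:2610.40566, 2026.

\bibitem[Jia26]{Jia26}
H.~Jiang.
Polylogarithmic sparsity of randomly reweighted NPMLEs for Gaussian mixtures.
arXiv:2610.01088, 2026.

\bibitem[KW56]{KW56}
J.~Kiefer and J.~Wolfowitz.
Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters.
\emph{Ann. Math. Statist.}, 27:887--906, 1956.

\bibitem[Lin83]{Lin83}
B.~G. Lindsay.
The geometry of mixture likelihoods: a general theory.
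\emph{Ann. Statist.}, 11:86--94, 1983.

\bibitem[MW00]{MW00}
M.~Meyer and M.~Woodroofe.
On the degrees of freedom in shape-restricted regression.
\emph{Ann. Statist.}, 28:1083--1104, 2000.

\bibitem[PW20]{PW20}
Y.~Polyanskiy and Y.~Wu.
Self-regularizing property of nonparametric maximum likelihood estimator in mixture models.
arXiv:2008.08244, 2020.

\bibitem[SG20]{SG20}
S.~Saha and A.~Guntuboyina.
On the nonparametric maximum likelihood estimator for Gaussian location mixture densities with application to Gaussian denoising.
\emph{Ann. Statist.}, 48:738--762, 2020.

\bibitem[Ste81]{Ste81}
C.~M. Stein.
Estimation of the mean of a multivariate normal distribution.
\emph{Ann. Statist.}, 9:1135--1151, 1981.

\bibitem[Wan26]{Wan26}
H.~Wang.
Almost-sure uniqueness of the Gaussian location NPMLE.
arXiv:2609.23903, 2026.

\bibitem[WY20]{WY20}
Y.~Wu and P.~Yang.
Optimal estimation of Gaussian mixtures via denoised method of moments.
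\emph{Ann. Statist.}, 48:1981--2007, 2020.

\bibitem[ZV26]{ZV26}
Y.~Zhang and S.~Volgushev.
Adaptivity of the NPMLE to finitely discrete mixing distributions in Gaussian/Poisson mixtures.
arXiv:2604.12087, 2026.

\end{thebibliography}
\end{document}
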